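# Sharp bounds for the proper orientation number of outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orientation of a graph is proper if adjacent vertices have different in-degrees. We prove that every outerplanar graph has a proper orientation with maximum in-degree at most 7. This is best possible; the best previous bound was 9. We also prove the sharp bound 4 for all triangle-free outerplanar graphs, removing the connectivity assumptions of Ai, Gerke, Gutin, Shi and Taoqiu. Finally, we answer a question of theirs by showing that 4 is attained by a bridgeless triangle-free outerplanar graph.

## 1. Introduction

Graphs are finite and simple. The *proper orientation number* $\vec\chi(G)$ is the least $k$ such that $G$ has a proper orientation with all in-degrees at most $k$.

### Previous results

Trees satisfy $\vec\chi\le 4$, and this is sharp [2]. Araujo, Havet, Linhares Sales and Silva [3] proved the sharp bound 7 for cacti and asked whether $\vec\chi$ is bounded on outerplanar graphs.

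For a triangle-free outerplanar graph $G$, Ai, Gerke, Gutin, Shi and Taoqiu [1] proved that $\vec\chi(G)\le 3$ if $G$ is 2-connected, which is sharp. They also proved that $\vec\chi(G)\le 4$ if $G$ is bridgeless or *tree-free* (every vertex lies on a cycle). They left open whether the bound 4 is tight, and asked for an extension that removes either the triangle-free or the tree-free hypothesis.

Chen, Mohar and Wu [5] proved that $\vec\chi(G)\le 10$ for every outerplanar graph. In 2026, Wang, Wang and Yu [6] improved this to 9. Thus the maximum over outerplanar graphs was known to lie between 7 and 9. To our knowledge, 9 was also the best bound for general triangle-free outerplanar graphs. For bipartite outerplanar graphs, [5] gives 5.

### New results

**Theorem 1.** *Every outerplanar graph $G$ satisfies $\vec\chi(G)\le 7$.*

**Theorem 2.** *Every triangle-free outerplanar graph $G$ satisfies $\vec\chi(G)\le 4$.*

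**Theorem 3.** *There is a connected, bridgeless, triangle-free outerplanar graph $G$ with $\vec\chi(G)=4$.*

Theorem 1 is sharp by the lower bound of [3], which we reprove in Section 5 for completeness. Theorem 2 is sharp already for trees. Hence the maximum of $\vec\chi$ is exactly 7 on outerplanar graphs, and exactly 4 on both triangle-free and bipartite outerplanar graphs. Theorem 3 shows that both bounds of 4 in [1] are tight, so their bound 3 does not extend from 2-connected to 2-edge-connected graphs.

### Method

We use the potential method of Chen, Mohar and Wu [5] in its integral form [6, 7]. In-degrees are assigned to independent sets in decreasing order. The use of a proper colouring in the first rounds, the greedy completion (Lemma 5), and the idea of combining an extremal independent set with Hall's theorem all come from [5].

The new ingredient for Theorem 1 is a rule, based on a rooted triangulation, under which each unprocessed vertex receives at most one arc and the troublesome vertices induce paths. For Theorem 2, we use in-degree 0 to break the odd cycles formed by vertices of large degree.

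We use the standard facts that outerplanar graphs are 3-colourable and have no $K_4$ minor, and that the weak dual of a 2-connected outerplane graph is a tree.

## 2. Settling vertices

We orient $G$ gradually. At any time each vertex is *live* or *settled*, and an edge is oriented exactly when at least one of its ends is settled. Initially all vertices are live. The in-degree of a settled vertex is final and is called its *colour*.

The *load* of a live vertex $v$ is the number of arcs already entering $v$. Its *potential* is
$$p(v)=(\text{load of }v)+(\text{number of live neighbours of }v).$$

To *settle $v$ with colour $j$*, we choose $p(v)-j$ live neighbours of $v$ and direct the edges to them away from $v$. All other unoriented edges at $v$ are directed towards $v$. We say that $v$ gives a *gift* to each chosen neighbour, and is a *donor* of that neighbour.

A live neighbour that receives a gift keeps its potential. The potential of every other live neighbour drops by one. Thus potentials never increase, and the load of a vertex is the number of its donors.

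**Observation 4.** *Let $v$ be live with $p(v)\ge j$. Let $P$ be a set of at most $j$ vertices containing all donors of $v$. Then $v$ can be settled with colour $j$ without giving a gift to any vertex of $P$.*

*Proof.* The load of $v$ plus the number of its live neighbours in $P$ is at most $j$. So $v$ has at least $p(v)-j$ live neighbours outside $P$. ∎

In *round $j$*, we write $U_j$ for the set of live vertices of potential at least $j$ at the start of the round. We choose an independent set $A_j\subseteq U_j$ and settle its vertices with colour $j$. Since $A_j$ is independent, these operations do not interfere with each other.

To *finish with colours at most $k$* means to settle all currently live vertices with colours at most $k$, so that adjacent ones receive different colours.

**Lemma 5** (cf. [5]). *If all live vertices have potential at most $k$, we can finish with colours at most $k$.*

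*Proof.* Repeatedly choose a live vertex $v$ of maximum potential and settle it with colour $p(v)$. It gives no gifts, so all its live neighbours now have potential smaller than its colour. ∎

The next lemma allows some potentials to be too large by one.

**Lemma 6.** *Let $G$ be outerplanar, let $j\in\{2,3\}$, and let $H$ be the subgraph induced by the live vertices. Suppose that:*

1. *every live vertex has potential at most $j+1$;*
2. *the set $Z$ of live vertices of potential $j+1$ is independent, and each of them has load 1;*
3. *if $j=2$, then $H$ is triangle-free and no cycle of $H$ contains two vertices of $Z$.*

*Then we can finish with colours at most $j$.*

*Proof.* Choose an independent set $A\subseteq U_j$ with $|A|$ maximum and, subject to this, with $|A\cap Z|$ maximum. Every vertex of $U_j\setminus A$ has a neighbour in $A$. Moreover,

$$\text{every } z\in Z\setminus A \text{ has at least two neighbours in } A\setminus Z. \tag{1}$$

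Indeed, $z$ has no neighbour in $Z$. If it had only one neighbour in $A$, exchanging that neighbour for $z$ would increase $|A\cap Z|$.

Let $X$ be the set of vertices in $U_j\setminus A$ with no neighbour in $A\setminus Z$. By (1), $X\cap Z=\emptyset$. So every vertex of $X$ has potential $j$, and hence degree at most $j$ in $H$. We claim that

$$|X'|\le (j-1)\,|N(X')\cap A|\qquad\text{for all }X'\subseteq X. \tag{2}$$

Suppose that $X'$ is a minimal set violating (2), and put $Y=N(X')\cap A$. Then $\emptyset\ne Y\subseteq Z$. Let $B$ be the bipartite graph formed by the edges between $X'$ and $Y$. It is connected, since otherwise one of its components would give a smaller violating set.

Suppose that $j=3$ and that $H[X']$ contains a cycle $C$. Each vertex of $C$ has degree at most 3 in $H$, so it is a leaf of $B$. Hence $B-V(C)$ is connected and contains a neighbour of every vertex of $C$. Contracting it to a single vertex gives a wheel, so $G$ has a $K_4$ minor, a contradiction. Thus $H[X']$ is a forest when $j=3$.

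Suppose that $j=2$ and that $H[X']$ contains an edge $xx'$. This edge and an $x$–$x'$ path in $B$ form a cycle of $H$. The cycle either is a triangle or contains two vertices of $Y\subseteq Z$, contrary to hypothesis 3. Thus $X'$ is independent when $j=2$.

In both cases, $X'$ contains an independent set $J$ with $|J|\ge |X'|/(j-1)>|Y|$. Then $(A\setminus Y)\cup J$ is an independent subset of $U_j$ larger than $A$. This contradiction proves (2).

Apply Hall's theorem with $j-1$ copies of each vertex of $A\cap Z$. By (2), we obtain a map $f:X\to A\cap Z$ such that $f(x)$ is adjacent to $x$ and $|f^{-1}(a)|\le j-1$ for all $a$.

Now perform round $j$ with $A_j=A$. Vertices of $A\setminus Z$ give no gifts. Each $a\in A\cap Z$ has exactly $j$ live neighbours and must give one gift. We give it to a neighbour outside $f^{-1}(a)$.

By (1), the potential of every vertex of $Z\setminus A$ drops by at least two. The potential of every other vertex $x\in U_j\setminus A$ drops by at least one, through a neighbour in $A\setminus Z$ or through $f(x)$. All live vertices now have potential at most $j-1$, and Lemma 5 completes the proof. ∎

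## 3. Proof of Theorem 1

### 3.1. Parents and children

We may assume that $G$ has at least three vertices, so that it is a spanning subgraph of a triangulated polygon. Add a vertex $t$ joined to both ends of a boundary edge. Then add a vertex $s$ joined to $t$ and to one of those two ends. The result is a triangulated polygon $T$ with boundary edge $st$.

The graph $T$ serves only for bookkeeping. **The words "adjacent" and "neighbour" always refer to $G$.** The vertices $s,t$ are neither live nor settled.

Root the weak dual of $T$ at the triangle containing $st$. This shows that $T$ can be built from the edge $st$ by repeatedly adding a new vertex *on* an existing edge, that is, joined to both its ends, with each edge used at most once. Order the vertices by the time they are added, starting with $s,t$.

Each $w\in V(G)$ is added on an edge, whose ends are the *parents* of $w$. The earlier one is the *older parent* $o(w)$, and the later one is the *younger parent* $y(w)$. We call $w$ a *child* of both. (The edges $w\,o(w)$ form a forest, and the edges $w\,y(w)$ form a forest of maximum degree at most 3. See [4] for decompositions of this kind.)

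For $u\in V(G)$, put $L_0(u)=o(u)$ and $R_0(u)=y(u)$. For $F\in\{L,R\}$ and $i\ge1$, let $F_i(u)$ be the vertex added on the edge $uF_{i-1}(u)$, if there is one. Each child of $u$ is added on an edge joining $u$ to one of its parents or earlier children. So the children of $u$ are exactly the vertices $L_i(u),R_i(u)$ with $i\ge 1$. Their parents are as follows.

| $w$ | $o(w)$ | $y(w)$ |
|---|---|---|
| $L_1(u)$ | $o(u)$ | $u$ |
| $R_1(u)$ | $y(u)$ | $u$ |
| $F_i(u)$, $i\ge2$ | $u$ | $F_{i-1}(u)$ |

Call $F_i(u)$ a *far child* of $u$ if $i\ge3$. The table shows that if $u=o(w)\in V(G)$ and $v=y(w)$, then exactly one of the following holds:

- **(a)** $w$ is a far child of $u$, and $o(v)=u$;
- **(b)** $w=L_2(u)$, $v=L_1(u)$, and $o(v)=o(u)$;
- **(c)** $w=R_2(u)$, $v=R_1(u)$, and $o(v)=y(u)$.

Throughout rounds 7, 6, 5 and 4 we maintain the following invariant.

> **(I)** The only possible donor of a vertex $w$ is $o(w)$.

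In particular, all loads are at most 1.

### 3.2. Rounds 7, 6 and 5

Partition $V(G)$ into independent sets $V_7,V_6,V_5$. For $j=7,6,5$ in turn, let $A_j$ be a maximal independent subset of $U_j$ containing $U_j\cap V_j$. For $u\in A_j$, put
$$P(u)=\{o(u),\,y(u),\,L_1(u),\,R_1(u),\,L_2(u),\,R_2(u)\},$$
ignoring vertices that do not exist. When $j=5$, we modify this set: delete $R_2(u)$ if $y(u)$ is a live neighbour of $u$, and delete $y(u)$ otherwise.

Then $|P(u)|\le j$, and by (I) the set $P(u)$ contains all donors of $u$. Using Observation 4, settle $u$ with colour $j$ without giving a gift to $P(u)$.

Call the vertices of $A_7\cup A_6\cup A_5$ *high*. The construction ensures the following.

> **(II)** If a high vertex $u$ gives a gift to $w$, then either $w$ is a far child of $u$, or $w=R_2(u)$ and $y(u)$ is not high.

Indeed, only a far child or $R_2(u)$ can receive a gift from $u$. A gift to $R_2(u)$ is possible only if $u\in A_5$ and $y(u)$ is a live neighbour of $u$ in round 5. In that case $y(u)$ lies in none of $A_7,A_6,A_5$. Property (II) also shows that (I) is maintained.

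**Claim 1.** *After round 5, every live vertex has at most four live neighbours.*

*Proof.* Suppose that a live vertex $v$ has at least five. Then $v\in U_5\setminus A_5$, so by maximality $v$ also has a neighbour in $A_5$. Hence $v$ had at least six live neighbours after round 6. Thus $v\in U_6\setminus A_6$, and $v$ also has a neighbour in $A_6$. Therefore $v$ has degree at least 7, and $v\in U_7$. So $v\in U_j\cap V_j\subseteq A_j$ for some $j\in\{5,6,7\}$, a contradiction. ∎

All potentials are now at most 5. Let $S$ be the set of live vertices of potential 5 at this time. Each $v\in S$ has exactly four live neighbours and load 1. In particular, $o(v)$ is high and gave a gift to $v$.

**Claim 2.** *If $v,w\in S$ are adjacent and $v$ is earlier than $w$, then $w=L_1(v)$.*

*Proof.* The vertex $v$ is a parent of $w$. Since $u=o(w)$ is high, $v=y(w)$. Apply (II) to the gift from $u$ to $w$. If $w=R_2(u)$ and $y(u)$ is not high, then by (c) $o(v)$ is not high, contrary to $v\in S$. So $w$ is a far child of $u$, and $o(v)=u$ by (a). Thus $w$ was added on the edge $v\,o(v)$, which means that $w=L_1(v)$. ∎

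It follows that every component of $G[S]$ is a path $v_1\cdots v_m$, with $m\ge1$ and $v_{i+1}=L_1(v_i)$. Call $v_1$ a *head*. A head has no earlier neighbour in $S$.

Let $M$ consist of the vertices $v_m,v_{m-2},v_{m-4},\dots$ of all these paths. Then $M$ is independent. Every vertex of $S\setminus M$ has a neighbour in $M$, and it has two unless it is a head.

### 3.3. Round 4

Let $A_4$ be a maximal independent subset of $U_4$ containing $M$. Then $A_4\cap S=M$. The vertices of $A_4\setminus M$ have potential 4 and give no gifts. Each $a\in M$ must give exactly one gift, whose recipient $g(a)$ we now choose.

Let $N_a$ be the set of the four live neighbours of $a$ at the start of round 4. They are still live after the round, because $A_4$ is independent. Note that $o(a)\notin N_a$.

- **Rule 1.** If $N_a$ contains a far child of $a$, let $g(a)$ be such a child.
- **Rule 2.** Otherwise, if $L_1(a),L_2(a)\in N_a$, let $g(a)=L_2(a)$.
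- **Rule 3.** Otherwise, $N_a$ consists of four of the vertices $y(a),L_1(a),L_2(a),R_1(a),R_2(a)$, including at most one of $L_1(a),L_2(a)$. Hence $y(a),R_1(a),R_2(a)\in N_a$. Let $g(a)=R_2(a)$.

In all cases $o(g(a))=a$, so (I) is maintained.

Each vertex of $S$ already has a high donor, so by (I) it receives no gift in round 4. Therefore every vertex of $S\setminus M$ now has potential at most 4, and at most 3 unless it is a head.

Every vertex of $U_4\setminus(S\cup A_4)$ had potential 4 and has a neighbour in $A_4$. It now has potential at most 3, unless it equals $g(a)$ for some $a\in M$.

Thus all live vertices have potential at most 4. Let $Z$ be the set of those with potential 4. Every $z\in Z$ is of exactly one of two types:

- $z$ is a head, and $o(z)$ is high;
- $z=g(a)$, where $a=o(z)\in M$.

In either case, $o(z)$ is settled and gave a gift to $z$, so $z$ has load 1.

**Claim 3.** *$Z$ is independent.*

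*Proof.* Suppose that $v,w\in Z$ are adjacent, with $v$ earlier than $w$. Put $u=o(w)$. Since $u$ is settled and $v$ is live, $v=y(w)$.

*Case 1: $w=g(u)$ with $u\in M$.* We consider the rule used to choose $g(u)$.

- Under Rule 1, (a) gives $o(v)=u$. So $u$ gave gifts to both $v$ and $w$. But $u$ gave only one gift.
- Under Rule 2, (b) gives $v=L_1(u)\in N_u$ and $o(v)=o(u)$. Thus $o(v)$ is high, so $v$ is a head. But $u$ is an earlier neighbour of $v$ in $S$.
- Under Rule 3, (c) gives $o(v)=y(u)\in N_u$. So $o(v)$ is live, contrary to $v\in Z$.

*Case 2: $w$ is a head and $u$ is high.* Since $v$ is an earlier neighbour of $w$, we have $v\notin S$. Thus $v=g(a)$, where $a=o(v)\in M$. In particular $o(v)\ne u$, so by (a) the vertex $w$ is not a far child of $u$. By (II), $w=R_2(u)$. By (c), $v=R_1(u)$ and $a=y(u)$.

Since $a=y(u)$, the table gives $u=F_1(a)$ for some $F\in\{L,R\}$. The vertex $v=R_1(u)$ was added on the edge $au$, so $v=F_2(a)$. Hence $g(a)$ was chosen by Rule 2 if $F=L$, and by Rule 3 if $F=R$. In both cases $u=F_1(a)\in N_a$. This is impossible, because $u$ is high. ∎

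Lemma 6 with $j=3$ now lets us finish with colours at most 3. The vertices of colours 4, 5, 6 and 7 form the independent sets $A_4,A_5,A_6,A_7$. The resulting orientation is therefore proper, and Theorem 1 follows. ∎

## 4. Proof of Theorem 2

### 4.1. Ears and anchors

Let $G$ be triangle-free and outerplanar. As in [1], we build $G$ one face at a time. Precisely, $G$ can be built from the empty graph by the following operations:

- add an isolated vertex;
- add a vertex adjacent to exactly one existing vertex;
- add an *ear*: for an existing edge $uv$, add a path $ux_1\cdots x_mv$ with $m\ge2$ new vertices.

To see this, start each component with one vertex, and add its blocks so that each new block meets the current graph in exactly one vertex. A bridge is added by the second operation. For a 2-connected block, first add an edge of its outer cycle at the shared vertex. Then add its inner faces as ears, following the weak dual from the face containing that edge. We have $m\ge 2$ because $G$ is triangle-free.

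Fix such a construction. Call $ux_1\cdots x_mvu$ the *cycle of the ear*.

**Every induced cycle $C$ of $G$ is the cycle of an ear.** Indeed, consider the last operation that creates a vertex of $C$. No operation adds an edge between existing vertices, so all of $C$ is present after this operation. The operation must therefore add an ear, and $C$ contains its whole path $ux_1\cdots x_mv$. Since $uv$ is an edge and $C$ is induced, $C$ is the cycle of this ear.

Let $P(x)$ be the set of neighbours of $x$ immediately after the operation creating $x$. Then $|P(x)|\le 2$. At most one vertex of $P(x)$ was created by an earlier operation. If there is one, call it the *anchor* of $x$. In an ear, $x_1$ has anchor $u$, the vertex $x_m$ has anchor $v$, and the other new vertices have no anchor.

For every edge of $G$, either one end is the anchor of the other, or the ends are consecutive new vertices of one ear. In particular,

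$$\text{if } xw\in E(G) \text{ and } w\notin P(x), \text{ then } x \text{ is the anchor of } w. \tag{3}$$

### 4.2. The orientation

Call a vertex *big* if its degree in $G$ is at least 4, and *small* otherwise. From each ear with $m\ge 3$ whose cycle consists entirely of big vertices, select the vertex $x_2$. Let $O$ be the set of selected vertices. They have no anchors and are created by different operations, so $O$ is independent.

Every induced odd cycle of big vertices meets $O$. Since a shortest odd cycle in a graph is induced, the big vertices outside $O$ induce a bipartite graph. Let $V_4,V_3$ be a bipartition of it.

First settle every vertex of $O$ with colour 0. These vertices give gifts to all their neighbours, so the potentials of the live vertices do not change.

Next, for $j=4,3$ in turn, let $A_j$ be a maximal independent subset of $U_j$ containing $U_j\cap V_j$. Settle each $x\in A_j$ with colour $j$, giving no gift to $P(x)$. Observation 4 makes this possible, because the following invariant holds.

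> **(III)** All donors of a vertex $w$ lie in $P(w)$. If $w$ is small, its only possible donor is its anchor.

To verify (III), consider a gift from $x$ to $w$. If $w\notin P(x)$, then $x$ is the anchor of $w$ by (3). If $w\in P(x)$, then $x\in O$. In that case $x=x_2$ and $w\in\{x_1,x_3\}$ in an ear whose vertices are all big. So $w$ is big and $x\in P(w)$.

Let $H$ be the subgraph induced by the live vertices after round 3, and let $Z$ be the set of live vertices of potential at least 3.

**Claim 4.** *Every $z\in Z$ has potential 3, load 1, and an anchor in $A_3$.*

*Proof.* We have $V_4\subseteq U_4$, so $V_4\subseteq A_4$ and $z\notin V_4$. Also $z\in U_3\setminus A_3$, so $z\notin V_3$. Hence $z$ is small. Its degree and potential therefore both equal 3, and its potential has never dropped.

By maximality, $z$ has a neighbour in $A_3$, and this neighbour must have given it a gift. By (III), this neighbour is the anchor of $z$ and its only donor. ∎

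We check the remaining hypotheses of Lemma 6 with $j=2$.

*The set $Z$ is independent.* Suppose that $z,z'\in Z$ are adjacent. Their anchors are settled, so neither is the anchor of the other. Thus they are consecutive new vertices of one ear. Both have anchors, so this ear has $m=2$. Their anchors are then the two adjacent ends of the ear. Both lie in the independent set $A_3$, a contradiction.

*No cycle of $H$ contains two vertices of $Z$.* By Claim 4 and the definition of $Z$, the graph $H$ has maximum degree at most 2. So every cycle of $H$ is induced in $G$, and is the cycle $ux_1\cdots x_mvu$ of an ear. Each $x_i$ has either no anchor or a live anchor, so $x_i\notin Z$. At most one of the adjacent vertices $u,v$ lies in $Z$.

By Lemma 6, we can finish with colours at most 2. The vertices of colours 3 and 4 form the independent sets $A_3$ and $A_4$. Every neighbour of a vertex of $O$ has positive in-degree, so there is no conflict at $O$. The orientation is proper, and Theorem 2 follows. ∎

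## 5. Sharpness

To *attach a cycle at $v$* means to add a cycle through $v$ whose other vertices are new. If $v$ has in-degree at most $k$, then among any $k+1$ cycles attached at $v$, one has both its edges at $v$ directed away from $v$. We call such a cycle *outgoing*.

### Proof of Theorem 3

Let $G_0$ be a 5-cycle. Obtain $G_1$ by attaching four 5-cycles at every vertex of $G_0$. Obtain $G$ by attaching three further 5-cycles at every vertex of $G_1$. Then $G$ is connected, bridgeless, triangle-free and outerplanar, so $\vec\chi(G)\le4$. Suppose that $G$ has a proper orientation with all in-degrees at most 3.

We first show that no $v\in V(G_1)$ has in-degree 2. Otherwise, one of the last three cycles attached at $v$ is outgoing, say $vabcdv$. The vertices $a,b,c,d$ have degree 2. The in-degrees of $a$ and $d$ are positive and different from 2, so both equal 1. This forces $a\to b$ and $d\to c$. The in-degrees of $b$ and $c$ are then positive and different from 1, so both equal 2, a contradiction.

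Thus all vertices of $G_1$ have in-degree in $\{0,1,3\}$. Since $G_0$ is an odd cycle, some $v\in V(G_0)$ has in-degree 3. One of the four cycles attached at $v$ in $G_1$ is outgoing, say $vabcdv$. As before, $a$ and $d$ must have in-degree 1, so $a\to b$ and $d\to c$. Then $b$ and $c$ both have in-degree 3, a contradiction. ∎

### The bound 7 is attained

This fact is due to Araujo, Havet, Linhares Sales and Silva [3]. We include a short proof.

Let $K$ be a triangle with seven triangles attached at each of its vertices. At every vertex $v$ of $K$, attach fourteen further triangles. In seven of these, say $vab$, attach one more triangle at $a$ and one at $b$. Call these seven *decorated* and the other seven *plain*. The resulting graph is outerplanar. Suppose that it has a proper orientation with all in-degrees at most 6.

Consider a triangle $axy$ in which $x$ and $y$ have degree 2, and let $t$ be the number of its arcs entering $a$. The in-degrees of $x,y$ are $\{1,2\}$ if $t=0$, and $\{0,2\}$ if $t=1$.

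Let $v\in V(K)$. An outgoing plain triangle shows that $v$ has neighbours of in-degrees 1 and 2. Now take an outgoing decorated triangle $vab$, with $a\to b$.

- The in-degree of $a$ is $1+t$, where $t$ counts the arcs entering $a$ from the triangle attached at $a$. Both $t=0$ and $t=1$ give a conflict in that triangle. So $a$ has in-degree 3.
- Similarly, the in-degree of $b$ is $2+t'$. The value $t'=0$ gives a conflict in the triangle attached at $b$, and $t'=1$ gives a conflict with $a$. So $b$ has in-degree 4.

Hence every vertex of $K$ has in-degree in $\{0,5,6\}$. Choose a vertex of positive in-degree in the central triangle of $K$, and an outgoing triangle of $K$ attached at it. The three vertices of this triangle have distinct in-degrees in $\{5,6\}$, which is impossible. ∎

## 6. Concluding remarks

Both upper-bound proofs give polynomial-time algorithms. The only optimisation steps occur in Lemma 6. They are a maximum-weight independent set in an outerplanar graph, which has treewidth at most 2, and a bipartite matching.

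We have not determined the maximum of $\vec\chi$ over 2-connected outerplanar graphs when triangles are allowed. It would also be interesting to know whether the bound 7 holds for all graphs of treewidth at most 2. Our proof does not cover them, since it requires that at most one vertex is added on each edge of $T$.
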